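# Rotor-router aggregation with arbitrary rotors: the comb and general trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huss and Sava determined the rotor-router cluster on the comb for one initial configuration, one rotor order and a special sequence of particle numbers. We determine it, up to an additive error of 3, for all initial configurations, all rotor orders and all particle numbers $n$. We then show that on every tree without leaves the cluster is within distance $O(\sqrt{\log n})$ of the divisible sandpile, and that this uniform bound has the optimal order. On trees with finitely many cone types the distance is bounded.

## 1. Introduction

Give each vertex of a rooted graph a cyclic order of its neighbours and a rotor pointing to one of them. A particle at $v$ advances the rotor at $v$ and then follows it. In *rotor-router aggregation*, $n$ particles start in turn at the root $o$, and each stops at the first unoccupied vertex it visits. The rotors are never reset. The occupied set is $R_n$.

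In the *divisible sandpile* of Levine and Peres [8], mass $n$ starts at $o$, and every vertex repeatedly divides its mass in excess of 1 equally among its neighbours. Let $S_n$ be the set of vertices with limiting mass 1.

The *comb* is $\mathbb Z^2$ with all horizontal edges off the $x$-axis removed, rooted at $(0,0)$. The $x$-axis is the *backbone*. Column $x$ consists of $(x,0)$ and two half-lines, which we call *teeth*. Put
$$L=(9n/4)^{1/3},\qquad H(x)=\tfrac13\,(L-|x|)_+^2 .$$

### Previous results

Huss and Sava [4] proved that $R_{|B_M|}=B_M$, where
$$B_M=\{(x,y):|x|\le M,\ |y|\le h^*(M-|x|)\},\qquad h^*(t)=\lfloor (t+1)^2/3\rfloor,$$
provided the rotors turn clockwise and initially point away from the origin. In [5] they identified $\{|x|\le L,\ |y|\le H(x)\}$ as the shape of the divisible sandpile. For general rotors they proved only an inner bound [5, Theorem 5.3], with errors that grow as powers of $n$. I know of no earlier matching outer bound for general rotors.

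Asselah and Rahmani [1] proved that internal DLA has the same shape. Kaiser, Sava-Huss and Überbacher [6] recently showed that the abelian sandpile lies between the shapes for $(1-\varepsilon)n$ and $(1+\varepsilon)n$ when $n$ is large.

On regular trees, Landau and Levine [7] showed that the rotor cluster is a ball whenever it has the size of one, assuming acyclic initial rotors. For arbitrary initial rotors, the fluctuations are known to be at most logarithmic on $\mathbb Z^d$ [8, 9] and bounded on the Sierpinski gasket [2].

### New results

**Theorem A.** On the comb, for every $n\ge1$, all cyclic orders and all initial rotors,
$$\{(x,y):|y|\le H(x)-3\}\ \subseteq\ R_n\ \subseteq\ \{(x,y):|x|<L+3,\ |y|<H(x)+3\}.$$
The same inclusions hold for the set of vertices that ever hold a grain when the abelian sandpile $n\delta_o$ is stabilized.

The second assertion sharpens the shape theorem of [6] to a bounded error. The next result shows that the exact formula of [4] survives arbitrary changes on the backbone, except near the two tips. It also shows that the cluster depends on the rotors, so some error in Theorem A is unavoidable.

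**Proposition B.** Let $M\ge100$ and $n=|B_M|$, and let the backbone rotors and their orders be arbitrary. If all tooth rotors initially point away from the backbone, then $R_n$ and $B_M$ coincide in every column with $|x|\le M-100$. If they all point towards the backbone, then $R_n\ne B_M$.

Call a locally finite rooted tree $T$ *leafless* if every vertex has a child. The *cone* $T_v$ consists of $v$ and its descendants. Let $\kappa\le\infty$ be the number of rooted isomorphism types of cones, and let $d_H$ be Hausdorff distance in the graph metric.

**Theorem C.** On every leafless tree, for every $n\ge2$, all cyclic orders and all initial rotors,
$$d_H(R_n,S_n)\le 450\min\{\sqrt{\log n},\ \kappa\}.$$

No bound on the degrees is assumed. Regular trees have $\kappa=2$. The $d$-dimensional comb, obtained by attaching a copy of $\mathbb Z$ at each vertex of the $(d-1)$-dimensional comb, has $\kappa\le d+1$. All these trees therefore have bounded fluctuations for arbitrary rotors.

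**Theorem D.** There is $c>0$ such that, for arbitrarily large $n$, some leafless tree with some initial rotors satisfies $d_H(R_n,S_n)\ge c\sqrt{\log n}$.

The tree in Theorem D depends on $n$. The constants 3, 100 and 450 are not optimized.

## 2. Counting edge crossings

We work on a leafless tree. Write $\bar v$ for the parent of $v$, and $\Delta g(v)=\sum_{w\sim v}(g(w)-g(v))$. Let $N(v,w)$ be the total number of steps from $v$ to $w$ made by the $n$ particles, and set
$$\rho(v)=|R_n\cap T_v|,\qquad a(v)=N(\bar v,v),\qquad U(v)=\max_{w\sim v}N(v,w).$$
No step enters or leaves a vertex outside $R_n$. The rotor rule and conservation of particles give
$$|N(v,w)-N(v,w')|\le1,\qquad a(v)-N(v,\bar v)=\rho(v). \tag{1}$$
Hence, for $v\ne o$ and any child $c$ of $v$,
$$|a(v)-a(c)-\rho(v)|\le1,\qquad |U(\bar v)-U(v)-\rho(v)|\le1. \tag{2}$$
Viewing the net flow as a gradient plus a bounded error is an idea of Levine and Peres [8].

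Let $\ell(v)$ be the largest number of vertices on a descending path in $R_n$ starting at $v$, with $\ell(v)=0$ if $v\notin R_n$. The last vertex of such a path has $a\ge1$, and the $i$-th vertex from the end has $\rho\ge i$. Summing (2) gives
$$a(v)\ge1+\binom{\ell(v)}2\qquad(v\in R_n,\ v\ne o). \tag{3}$$

## 3. The comb

**Lemma 1.** Let $V:\mathbb Z\to[0,\infty)$ have finite support, and put $G=\sqrt{2V+1/4}$. Suppose that for each $x$ there are numbers $p_x^\pm\ge0$ with
$$|p_x^\pm-V(x\pm1)|\le\tfrac12,\qquad |n\delta_0(x)+p_x^-+p_x^+-2V(x)-2G(x)|\le2. \tag{4}$$
Then $H-\frac{13}6\le G\le H+\frac73$.

*Proof.* Put $g_b(t)=t^2/3+b$ and $\gamma_b=g_b^2/2-1/8$. (The case $b=1/12$ corresponds to the explicit solution in [5].) Expanding, and using $n=4L^3/9$, we get
$$\gamma_b(t+1)-2\gamma_b(t)+\gamma_b(t-1)=2g_b(t)+\tfrac19-\tfrac43b, \tag{5}$$
$$\gamma_b(L+1)-\gamma_b(L-1)=n+\tfrac49L(1+3b). \tag{6}$$

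*Upper bound.* Take $b=7/3$ and $\Gamma(x)=\gamma_b((L-|x|)_+)>0$. The function $\gamma_b$ is even and increases on $[0,\infty)$. So (5), together with (6) at $x=0$, gives
$$n\delta_0+\Delta\Gamma\le2(H+b)-3\quad\text{on }\mathbb Z.$$
If $V-\Gamma$ is positive somewhere, it attains a positive maximum. At that point $G>H+b$, whereas (4) gives
$$2G-3\le n\delta_0+\Delta V\le n\delta_0+\Delta\Gamma\le2(H+b)-3.$$
This is a contradiction.

*Lower bound.* Take $b=-13/6$. Put $\Gamma(x)=\gamma_b(L-|x|)$ if $H(x)+b>1/2$, that is, if $L-|x|>\sqrt8$. Put $\Gamma(x)=0$ otherwise. It suffices to show $V\ge\Gamma$.

Suppose that $\Gamma-V$ has a positive maximum $D$ at $x$. Then $t=L-|x|>\sqrt8$ and $G(x)<g_b(t)$. With $t^\pm=L-|x\pm1|$, we claim that
$$p_x^\pm\ge\gamma_b(t^\pm)-D-\tfrac12 .$$
This is trivial if $\gamma_b(t^\pm)\le1/2$. Otherwise $|g_b(t^\pm)|>\sqrt5/2$. Since $g_b(t^\pm)>g_b(\sqrt8-1)>-1.1$, it follows that $g_b(t^\pm)>1/2$. Hence $\gamma_b(t^\pm)=\Gamma(x\pm1)\le V(x\pm1)+D$, which proves the claim.

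The claim and (5), together with (6) if $x=0$, give
$$n\delta_0(x)+p_x^-+p_x^+-2V(x)\ge2g_b(t)+2>2G(x)+2.$$
This contradicts (4). ∎

### Proof of Theorem A

*Rotor aggregation.* Suppose a tooth is entered $a$ times and has $h$ occupied vertices. If $h=0$, then $a=0$. Otherwise, (3) and summation of (2) along the tooth give
$$\binom h2<a<\binom{h+2}2. \tag{7}$$

Let $V(x)$ be the average of the two numbers $N((x,0),(x\pm1,0))$, and let $G=\sqrt{2V+1/4}$. For either tooth in column $x$, (1) gives $|V(x)-a|\le1$. Thus $\binom h2\le V(x)\le\binom{h+2}2$, and so
$$|h+\tfrac12-G(x)|\le1. \tag{8}$$
The number $\mu(x)$ of occupied vertices in column $x$ therefore satisfies $|\mu(x)-2G(x)|\le2$. This includes empty columns, where $G=1/2$.

With $p_x^\pm=N((x\pm1,0),(x,0))$, conservation of particles reads
$$\mu(x)=n\delta_0(x)+p_x^-+p_x^+-2V(x).$$
So Lemma 1 applies, and (8) yields
$$H(x)-\tfrac{11}3\le h\le H(x)+\tfrac{17}6.$$
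This proves the outer bound on $|y|$. If $|y|\le H(x)-3$, then $G(x)>1/2$, so $(x,0)$ is occupied. Also $h>|y|-1$, so $(x,y)$ is occupied.

Finally, at $x_0=\lceil L\rceil$ we have $G(x_0)\le7/3$, so $V(x_0)<3$. Hence $a((x_0+1,0))\le3$, and (3) gives $\ell((x_0+1,0))\le2$. Every occupied vertex thus has $x\le x_0+2<L+3$. The negative side is identical.

*Abelian sandpile.* In this model a vertex with at least as many grains as neighbours topples, sending one grain to each neighbour. Let $V(x)$ count the topplings of $(x,0)$. Suppose that $h$ vertices of a tooth in column $x$ ever receive a grain, and that $k$ grains finally remain on it.

If $h\ge1$, then vertex $h$ never topples and ends with one grain, while vertices $1,\dots,h-1$ all topple. At most one of these ends empty. Indeed, suppose $y<y'$ both do, and take the vertex of $[y,y']$ whose last toppling is earliest. It subsequently receives a grain from each of its neighbours in $[y,y']$, which is impossible.

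Topplings on the tooth preserve the sum of the heights of its grains, so this sum ends at $V(x)$. It follows that
$$\binom h2\le V(x)\le\binom{h+1}2,\qquad \binom{k+1}2\le V(x)<\binom{k+2}2.$$
Thus (8) holds, and $G-\frac32<k\le G-\frac12$. The backbone vertex retains at most three grains, so the column mass $n\delta_0+\Delta V$ lies in $[2G-3,\,2G+2]$. Hence (4) holds with $p_x^\pm=V(x\pm1)+\theta_x$ for a suitable $\theta_x\in\{0,\frac12\}$. The inner inclusion and the bound on $|y|$ follow as before.

For $x\ge0$, the difference $V(x)-V(x+1)$ is the final number of grains to the right of column $x$. It is positive when $V(x)>0$, since otherwise $V$ would be constant from $x$ onwards. As $V(x_0)\le2$, we obtain $V(x_0+2)=0$, which gives the horizontal bound. ∎

### Proof of Proposition B

Stars refer to the configuration of [4], whose tooth rotors point outwards. Put $t=M-|x|$. The odometer formula of [4, Section 3.2] says that for $t\ge3$,
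$$U^*(x,0)=\binom{h^*(t)+1}2+r(t),\qquad r(t)\in\Big\{\frac{(t-2)(t-5)}{18},\ \frac{t^2-t+6}6\Big\}. \tag{9}$$
The formula for $|B_M|$ in [4] gives $9n\le4M^3+12M^2+24M+9$, so $L\le M+2$.

Let $w(x)=U(x,0)-U^*(x,0)$. By Theorem A, $w(x)=0$ for $|x|\ge M+5$. By (2), the net flow across a backbone edge differs by at most 1 from the drop of $U$ across it, and likewise for $U^*$. Summing these errors along the backbone gives a 2-Lipschitz function $\varphi$ on $\mathbb Z$ with
$$\Delta(w-\varphi)=\mu-\mu^*.$$

Suppose the tooth rotors point outwards. Each sends its first particle inwards, so $a(v)\ge a(c)+\rho(v)$ on the teeth. Then (7) improves to
$$\binom{h+1}2\le a<\binom{h+2}2. \tag{10}$$
So $h$ is the same nondecreasing function of $a$ in both systems. If $w(x)>0$, both teeth in column $x$ have $a\ge U(x,0)-1\ge U^*(x,0)\ge a^*$, and hence $\mu(x)\ge\mu^*(x)$.

Let $(\alpha,\beta)$ be a maximal integer interval on which $w>0$. Then $w-\varphi$ is convex on $[\alpha,\beta]$, and $w(\alpha),w(\beta)\le0$. For $x$ in this interval we get
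$$w(x)\le\frac{4(x-\alpha)(\beta-x)}{\beta-\alpha}\le4(t+5).$$
Exchanging the two systems gives the same bound for $-w$. Therefore $|a-U^*(x,0)|\le4t+21$ for $t\ge0$. For $t\ge100$ we have $4t+21\le r(t)\le h^*(t)-4t-21$, so (9) and (10) force $h=h^*(t)$.

If the tooth rotors point inwards, the same summation gives $a\le\binom{h+1}2$. If $R_n=B_M$, the net flows in the two systems agree, so $w$ is 2-Lipschitz with $w(M+1)=0$. In column 0 this gives
$$a\ge U^*(0,0)-2M-3>\binom{h^*(M)+1}2,$$
a contradiction. ∎

## 4. Proof of Theorem C

Let $W(v)$ be the total mass that $v$ sends to each neighbour in the divisible sandpile. We use the following standard facts [8, Section 3], [5, Section 3]. The function $W\ge0$ has finite support. The final mass $\sigma=n\delta_o+\Delta W$ lies in $[0,1]$, and it equals 1 wherever $W>0$. With $m(v)=\sum_{w\in T_v}\sigma(w)$, conservation of mass gives
$$W(\bar v)=W(v)+m(v). \tag{11}$$
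In particular $S_n$, like $R_n$, is a subtree containing $o$. We shall compare
$$F=\sqrt{2U}\qquad\text{and}\qquad f=\sqrt{2W}.$$
By (3), every child $c$ of $v$ satisfies
$$\ell(c)\le F(v)+\tfrac12. \tag{12}$$

### 4.1. The response of a cone

Define functions on $[0,\infty)$ by $Q_v(0)=0$ and
$$P_v(t)=t+Q_v((t-1)_+),\qquad Q_v^{-1}=\sum_{c\text{ child of }v}P_c^{-1}, \tag{13}$$
where $^{-1}$ denotes the inverse function. We will see that $P_v(t)$ is the value of $W(\bar v)$ needed to put mass $t$ into $T_v$.

**Lemma 2.** Recursion (13) defines convex, piecewise linear, increasing bijections of $[0,\infty)$, which depend only on the type of $T_v$. Away from break points, both $X=P_v$ and $X=Q_v$ satisfy
$$X'(t)\le t+1,\qquad tX'(t)\le2X(t).$$

*Proof.* On $[0,1]$ we have $P_v(t)=t$. Suppose all the $P_v$ have been constructed on $[0,k]$ with these properties. Then (13) determines $Q_v$ on $[0,k]$, and it is convex, piecewise linear and strictly increasing.

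Put $t_c=P_c^{-1}(Q_v(t))$, so that $\sum_ct_c=t$. Then
$$\frac1{Q_v'(t)}=\sum_c\frac1{P_c'(t_c)}\ge\max\Big\{\frac1{t+1},\ \frac t{2Q_v(t)}\Big\}.$$
Now (13) determines $P_v$ on $[0,k+1]$, and it is convex. For $1<t<k+1$ we have $P_v'(t)=1+Q_v'(t-1)\le t+1$ and
$$tP_v'(t)=t+(t-1)Q_v'(t-1)+Q_v'(t-1)\le2t+2Q_v(t-1)=2P_v(t).$$
This completes the induction. ∎

Directly from (13), whenever $t_c\ge0$ and $\sum_ct_c=t$,
$$\min_cP_c(t_c)\le Q_v(t)\le\max_cP_c(t_c). \tag{14}$$

**Lemma 3.** For every $v$ we have $f(v)\le m(v)$. For $v\neq o$,
$$W(\bar v)=P_v(m(v)),\qquad |a(v)-P_v(\rho(v))|\le\ell(v).$$

*Proof.* We show $W(v)=Q_v((m(v)-1)_+)$ by induction on $\lceil m(v)\rceil$. By (11) this gives the formula for $W(\bar v)$. By integrating $Q_v'(t)\le t+1$, it also gives $f(v)\le m(v)$.

Suppose $m(v)\le1$. If $W(v)>0$, then $\sigma(v)=1$ and all proper descendants of $v$ have mass 0. By (11), $W$ would be a positive constant on the infinite set $T_v$. So $W(v)=0$.

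If $m(v)>1$, then $W(v)>0$, so the numbers $m(c)$ sum over the children to $m(v)-1$. By induction $P_c(m(c))=W(v)$ for every child, and (14) completes the step.

For the last assertion, induct on $\ell(v)$. If $\ell(v)=0$, both terms vanish. Otherwise (1) and the induction hypothesis give, for every child $c$,
$$|N(v,\bar v)-P_c(\rho(c))|\le1+\ell(c)\le\ell(v).$$
By (14), $|N(v,\bar v)-Q_v(\rho(v)-1)|\le\ell(v)$. Now add $\rho(v)$ to both terms. ∎

**Lemma 4.** Let $c$ be a child of $v$, with $f(v)>0$. If $\eta\in\{1,-1\}$ and $\eta(F(v)-f(v))\ge j\ge3$, then
$$\eta(\rho(c)-m(c))\ge(j-3)\,\frac{m(c)}{f(v)}.$$

*Proof.* Put $\Phi=\sqrt{2P_c}$. By Lemma 2, $\Phi$ is increasing and $\Phi(t)/t$ is nonincreasing. Lemma 3 gives $\Phi(m(c))=f(v)$. Lemma 3, (12) and $U(v)-1\le a(c)\le U(v)$ give
$$F(v)^2-2F(v)-3\le\Phi(\rho(c))^2\le(F(v)+1)^2,$$
so $|\Phi(\rho(c))-F(v)|\le3$.

If $\eta=1$, it follows that $\rho(c)\ge m(c)$ and
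$$\frac{\rho(c)}{m(c)}\ge\frac{\Phi(\rho(c))}{\Phi(m(c))}\ge1+\frac{j-3}{f(v)}.$$
If $\eta=-1$, then $\rho(c)\le m(c)$, and in the same way $\rho(c)/m(c)\le1-(j-3)/f(v)$. ∎

### 4.2. A discrepancy propagates to the root

We show that a large value of $|F-f|$ would force the two models to have different total masses.

Fix $v_0$ with $m(v_0)\ge2$, and let $v_0,v_1,\dots,v_K=o$ be its path to the root. A subscript $k$ denotes evaluation at $v_k$. All $f_k$ are positive. For $k<K$ put $s_k=f_{k+1}-f_k$. By (11),
$$m_k=W_{k+1}-W_k=f_ks_k+\tfrac12s_k^2. \tag{15}$$
Since $f_k\le m_k$ and $m_k\ge2$, this forces $s_k\ge2/3$.

For $k\ge1$, let $\nu_k=m_k-m_{k-1}-1\ge0$ be the mass in the side branches at $v_k$. Define
$$I_k=\frac{3m_0}{f_0}+\sum_{i=1}^k\frac{\nu_i}{f_i},\qquad Y_k=f_kI_k-m_k,\qquad Z_k=Y_k+\tfrac12s_k^2.$$
Then $I_k\ge3$, $Y_0=2m_0\ge4$, and
$$Y_{k+1}-Y_k=s_kI_k-1\ge\tfrac12s_kI_k.$$
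By (15), $f_k(I_k-s_k)=Z_k$, which is positive. Consequently
$$I_k\ge s_k,\qquad 4\le Y_k<Z_k\le Y_{k+1}. \tag{16}$$

Fix $\beta\in(0,1]$. Call $k<K$ *bad* if $I_k<(1+\beta)s_k$. A bad index satisfies
$$Z_k<\beta f_ks_k\le\beta m_k. \tag{17}$$
Put $\Lambda=\sum_{k\text{ bad}}s_k/f_k$.

**Lemma 5.** $|F_0-f_0|<48(\beta^{-1}+\Lambda)$.

*Proof.* Define the nonincreasing sequence
$$j_k=\frac8\beta+8\sum_{i\ge k,\ i\text{ bad}}\frac{s_i}{f_i}.$$
Suppose the lemma fails. Then $\eta(F_0-f_0)\ge6j_0$ for some sign $\eta$. We prove by induction that, for $0\le k\le K$,
$$\eta(F_k-f_k)\ge j_k,\qquad \eta(\rho_k-m_k)\ge(j_k-3)I_k. \tag{18}$$
This is impossible at the root, where $\rho_K=m_K=n$.

Whenever the first inequality in (18) holds, the vertex $v_k$ itself contributes a nonnegative amount to $\eta(\rho_k-m_k)$. Indeed $\sigma(v_k)=1$, and if $\eta=1$ then $F_k>0$, so $v_k\in R_n$.

For $k=0$, Lemma 4 applied to all children of $v_0$ gives
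$$\eta(\rho_0-m_0)\ge(6j_0-3)\frac{m_0-1}{f_0}\ge(j_0-\tfrac12)I_0.$$

For the inductive step put $\chi_k(j)=jf_k+\eta j^2/2$ for $0\le j\le j_0$. If $\eta=-1$, then $f_k\ge f_0\ge6j_0$. So for either sign $\chi_k'\ge f_k/2$, and
$$\eta(F_k-f_k)\ge j\iff\eta(U_k-W_k)\ge\chi_k(j).$$
By (16) and $\beta j_k\ge8$, we have
$$(j_k-4)I_k\ge j_ks_k-4s_k\mathbf 1_{\{k\text{ bad}\}}.$$
Assume (18) at $k<K$. Using (2) and (11),
$$\begin{aligned}
\eta(U_{k+1}-W_{k+1})&\ge\eta(U_k-W_k)+\eta(\rho_k-m_k)-1\\
&\ge\chi_k(j_k)+(j_k-4)I_k\\
&\ge\chi_{k+1}(j_k)-4s_k\mathbf 1_{\{k\text{ bad}\}}\\
&\ge\chi_{k+1}(j_{k+1}).
\end{aligned}$$
This is the first inequality of (18) at $k+1$. Lemma 4, applied to the children of $v_{k+1}$ other than $v_k$, then gives the second:
$$\eta(\rho_{k+1}-m_{k+1})\ge(j_k-3)I_k+(j_{k+1}-3)\frac{\nu_{k+1}}{f_{k+1}}\ge(j_{k+1}-3)I_{k+1}.\qquad∎$$

**Lemma 6.** We always have $\Lambda\le2\beta\log n$. If $\kappa<\infty$ and $\beta=1/(8\kappa)$, then $\Lambda\le\kappa$.

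*Proof.* By (16) and (17), the intervals $(Y_k,Z_k)$ with $k$ bad are disjoint subsets of $[1,n]$. Each satisfies
$$\int_{Y_k}^{Z_k}\frac{dy}y\ge\frac{s_k^2}{2Z_k}\ge\frac{s_k}{2\beta f_k}.$$
Summing proves the first assertion.

For the second, note that the set of cone types occurring in $T_{v_k}$ is nondecreasing in $k$. Split $\{0,\dots,K-1\}$ into at most $\kappa$ consecutive blocks on which this set is constant.

Let $i\le k$ lie in one block. The type of $v_k$ occurs in $T_{v_i}$ at depth at most $\kappa-1$, because a shortest descending path to that type repeats no type. By (13) and (14), $P_v(t)\le t+P_c(t)$ for every child $c$ of $v$. Therefore
$$P_{v_i}(t)\le(\kappa-1)t+P_{v_k}(t)\le\kappa P_{v_k}(t).$$
By convexity, $P_{v_k}(t)/t$ is nondecreasing. Since $m_i\le m_k$, Lemma 3 gives $W_{i+1}/m_i\le\kappa W_{k+1}/m_k$. Also $s_i\ge m_i/f_{i+1}$ by (15), so
$$\frac{s_i^2}2\ge\frac{m_i^2}{4W_{i+1}}\ge\frac{m_k}{4\kappa W_{k+1}}\,(W_{i+1}-W_i).$$
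Sum over $i$ from the first index $p$ of the block to $k$. By (16),
$$Z_k\ge\frac{m_k}{4\kappa}\Big(1-\frac{W_p}{W_{k+1}}\Big).$$
If $k$ is bad, (17) now gives $f_{k+1}<\sqrt2f_p$. The bad indices of this block thus contribute at most $\sqrt2-1$ to $\Lambda$. ∎

### 4.3. Conclusion

Apply Lemmas 5 and 6 with $\beta=(2\log n)^{-1/2}$, and also with $\beta=1/(8\kappa)$ if $\kappa<\infty$. Wherever $m\ge2$ we obtain
$$|F-f|\le E:=\min\{136\sqrt{\log n},\ 432\kappa\}.$$

If $m(v)<2$, let $v_0$ be the nearest ancestor of $v$ with $m(v_0)\ge2$. Its child $c$ towards $v$ has $f(c)\le m(c)<2$, so (11) gives $f(v)\le f(v_0)<3$. By (2), $U$ is nondecreasing towards the root, so $F(v)\le F(v_0)\le E+3$. Hence
$$|F-f|\le E+3\quad\text{on all of }T. \tag{19}$$

Let $v\in R_n$ be at distance $d\ge1$ from $S_n$, and let $w$ be the first vertex outside $S_n$ on the path from $o$ to $v$. Then $f(w)=0$, while (12) gives $F(w)\ge d-\frac32$.

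Conversely, let $v\in S_n$ be at distance $d\ge1$ from $R_n$, and let $w$ be the first vertex outside $R_n$ on that path. Then $F(w)=0$, while (11) gives $W(w)\ge\binom d2$, so $f(w)\ge d-1$.

In both cases (19) yields $d\le E+5\le450\min\{\sqrt{\log n},\kappa\}$. ∎

## 5. Proof of Theorem D

Let $q$ be a large integer, $\varepsilon=1/q$ and $K=q^2$. All implied constants are absolute, and $o(1)$ refers to $q\to\infty$.

The tree has a finite path, the *spine*, running from $z_1$ to $z_K=o$ through marked vertices $z_1,\dots,z_K$. The distance from $z_k$ to $z_{k+1}$ is $r_k$, and $2^k$ infinite rays are attached at $z_k$. We arrange for each ray to absorb slightly more particles than its response function predicts. These small excesses then accumulate along the spine.

### Step 1: the lengths

Put $U_1=10^{2K}/2$, and define
$$x_k=\sqrt{2U_k+\tfrac14},\qquad h_k=\lceil x_k-\tfrac12\rceil,\qquad \rho_1=1+2h_1,$$
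$$U_{k+1}=U_k+r_k\rho_k+\binom{r_k}2,\qquad \rho_{k+1}=\rho_k+r_k+2^{k+1}h_{k+1}.$$
We choose the $r_k$ successively so that
$$h_k\ge x_k-\tfrac12+\tfrac1{10},\qquad 2^kh_k\le\rho_k\le2^{k+2}h_k, \tag{20}$$
$$1+\varepsilon\le x_{k+1}/x_k\le1+2\varepsilon,\qquad r_k\asymp\varepsilon x_k/2^k. \tag{21}$$

Condition (20) holds for $k=1$. Suppose it holds for some $k<K$. We have $x_k\ge10^K$ and $x_{k+1}=\phi(r_k)$, where
$$\phi(t)=\sqrt{x_k^2+(2\rho_k-1)t+t^2}.$$
As long as $t\ge0$ and $\phi(t)\le(1+2\varepsilon)x_k$, we have $t\le h_k$, $\phi'(t)\asymp2^k$, and
$$\phi''(t)=-(1+O(\varepsilon))\lambda,\qquad\text{where }\ \lambda=\frac{(\rho_k-\frac12)^2-x_k^2}{x_k^3}\asymp\frac{4^k}{x_k}=o(1).$$
Let $J$ be the interval of $t\ge0$ on which $1+\varepsilon\le\phi(t)/x_k\le1+2\varepsilon$. Its length, and each of its points, is of order $\varepsilon x_k/2^k$.

The integer $j=\lceil(2\lambda)^{-1/2}\rceil\asymp\sqrt{x_k}/2^k$ is $o(|J|)$. So $J$ contains integers $t,\,t+j,\,t+2j$, and for these
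$$\phi(t)-2\phi(t+j)+\phi(t+2j)=-\tfrac12+o(1).$$
If all three values of $\phi-\frac12$ were within $\frac1{10}$ of integers, this second difference would be within $\frac4{10}$ of an integer. Hence at one of the three points the distance exceeds $\frac1{10}$. Take that point as $r_k$.

This gives (21) and the first part of (20) at $k+1$. The second part follows from $r_k\le h_k\le h_{k+1}$. Finally, set $n=\rho_K$. By (20) and (21), $\log n\asymp K=q^2$.

### Step 2: the rotor cluster

By the definition of $h_k$, we can write $U_k=\binom{h_k+1}2-i_k$ with $0\le i_k<h_k$. On each ray at $z_k$, let the first $i_k$ rotors point towards the root. Let every other rotor in the tree point to a child. We claim that $R_n$ consists of the spine and the first $h_k$ vertices of each ray at $z_k$.

We use a theorem of Friedrich and Levine [3], also stated in [4, Section 2]. Let $u$ be a finitely supported function with nonnegative integer values. Starting from $n\delta_o$, fire each vertex $v$ exactly $u(v)$ times according to the rotor rule, allowing negative particle counts. Suppose that every vertex ends with at most one particle, that every vertex with $u>0$ ends with exactly one, and that the final rotors have no cycle in $\{u>0\}$. Then $u(v)$ is the number of exits from $v$ in the aggregation process.

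Let $z_k$ make $U_k$ full turns. Let the spine vertex at distance $t$ above $z_k$, for $0<t<r_k$, make $U_k+t\rho_k+\binom t2$ full turns. On a ray at $z_k$ put
$$a_y=\binom{h_k-y+2}2-(i_k-y+1)_+\qquad(1\le y\le h_k+1).$$
For $y\le h_k$, fire the $y$-th vertex of the ray $2a_{y+1}-\mathbf 1_{\{y\le i_k\}}\ge0$ times. Fire no other vertex.

The $y$-th vertex sends $a_{y+1}$ particles outwards and $a_{y+1}-\mathbf 1_{\{y\le i_k\}}$ inwards. Since $a_1=U_k$, the net flow into it from its parent is $h_k-y+1$. The net flow into the spine vertex at distance $t$ above $z_k$ is $\rho_k+t$, for $0\le t<r_k$. So the final particle configuration is the indicator of the claimed set. All final rotors point to children, so there is no cycle. This proves the claim.

### Step 3: the divisible sandpile

Since $F(z_1)=10^K$, (19) gives $W(z_1)>0$. Hence the whole spine lies in $S_n$.

For a ray, the function $P$ in (13) interpolates $t(t+1)/2$ linearly between integers. With $\psi(s)=\sqrt{2s+1/4}-1/2$, it follows that $\psi-1\le P^{-1}\le\psi$. Put $D_k=W(z_k)-U_k$. By Lemma 3, concavity of $\psi$ and (20), the mass on each ray at $z_k$ is
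$$P^{-1}(W(z_k))\le\psi(U_k)+\frac{D_k}{x_k}\le h_k-\frac1{10}+\frac{D_k}{x_k}.$$

Put $e_k=m(z_k)-\rho_k$ and $e_0=0$. Then $e_K=0$, and (11) gives $D_{k+1}-D_k=r_ke_k$. For a sequence $g_1,\dots,g_K$ define
$$(\mathcal Lg)_k=\frac{g_{k+1}-g_k}{r_k}-\frac{g_k-g_{k-1}}{r_{k-1}},$$
omitting the undefined term at $k=1$ and at $k=K$. Then
$$(\mathcal LD)_k=e_k-e_{k-1}=2^k\big(P^{-1}(W(z_k))-h_k\big)\le2^k\Big(\frac{D_k}{x_k}-\frac1{10}\Big). \tag{22}$$
At a minimum of $D$ the left side is nonnegative, so $D_k>0$ for all $k$.

Next we construct a lower barrier for $D$. By (20) and (21), the quotient
$$\frac{x_{k+1}-x_k}{r_k}=\frac{2\rho_k+r_k-1}{x_k+x_{k+1}}$$
differs by $O(\varepsilon2^k)$ from both $\rho_k/x_k$ and $\rho_k/x_{k+1}$. Put $\rho_0=0$. For $k<K$ and an absolute constant $C$, we get
$$(\mathcal Lx)_k=\frac{\rho_k-\rho_{k-1}}{x_k}+O(\varepsilon2^k)\ge2^k(1-C\varepsilon),\qquad \frac{x_{k+1}}{r_k}\le\frac{C2^k}\varepsilon.$$
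Let $c_0=1/(20C)$ and $g_k=c_0\varepsilon(K-k)x_k$. Since $\varepsilon^2K=1$, for $k<K$ we have
$$(\mathcal Lg)_k\ge c_0\varepsilon\Big((K-k)(\mathcal Lx)_k-\frac{x_{k+1}}{r_k}\Big)\ge2^k\Big(\frac{g_k}{x_k}-\frac1{10}\Big). \tag{23}$$

A negative minimum of $D-g$ cannot occur at $K$, because $D_K>0=g_K$. It cannot occur at $k<K$ either, because (22) and (23) would give $(\mathcal L(D-g))_k<0$. Hence $D_1\ge g_1\ge c_0qx_1/2$.

For large $q$, each ray at $z_1$ therefore carries divisible mass at least
$$\sqrt{x_1^2+c_0qx_1}-\tfrac32\ \ge\ h_1+c_0q/3.$$
That ray contains only $h_1$ vertices of $R_n$. So $d_H(R_n,S_n)\ge c_0q/3-1$. Since $q\asymp\sqrt{\log n}$, this proves Theorem D. ∎
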